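# Degree Correlations of a Single Scale-Free Network

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic law of the average nearest-neighbor degree $\langle k_{nn}\rangle_k$ in one network of size $N$ grown by linear preferential attachment. The result covers every degree exponent $\tau>2$ and every $k$ of smaller order than the largest degree. For $\tau<3$ the accepted decay $k^{-(3-\tau)}$ holds, with a random amplitude, only up to the square root of the largest degree. A steeper power law with stable fluctuations follows, and then a logarithmic rise. The Barabási-Albert (BA) model is the borderline case, and its high-degree region, usually regarded as neutral, splits into neutral, decreasing and increasing parts. For $\tau>3$ we prove concentration in the optimal range $k=o(N^{1/\tau})$.

---

Many technological, biological and social systems are networks with a power-law degree distribution [1]. The BA model [2] produces the exponent $\tau=3$ from growth and preferential attachment, and adding a constant attractiveness to each node gives any $\tau>2$ [3].

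The degree distribution does not say which nodes are linked to which. The usual probe of this is $\langle k_{nn}\rangle_k$, the mean degree of the neighbors of the nodes of degree $k$ [4]. A rising curve is called assortative, a falling one disassortative, and a flat one neutral [5]. For the BA model, Huang, Wang and Zhu [6] found a disassortative region at small $k$, a neutral region at large $k$, and an overall growth as $\ln N$.

Existing calculations for $\tau\le3$ rest on rate equations, which describe ensemble means. A measurement, however, is made on one network, and the degrees being averaged have infinite limiting variance. Here we find what such a measurement gives. After stating the result, we relate the degree of a node to its age, treat its younger and older neighbors in turn, and finish with the degrees that only a few nodes possess.

Fix an integer $m\ge1$ and a real $\delta>-m$. The nodes are $0,\dots,N$, and node 1 sends $m$ links to node 0. Each later node sends $m$ links, one after another, to older nodes. A target is chosen with probability proportional to its *weight*, the current degree plus $\delta$. Repeated links count with multiplicity. The BA model is $\delta=0$.

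We write $d_v$ for the final degree of $v$ and $w_v=d_v+\delta$. As in Ref. [6], a node of degree $k$ is a D-$k$ node. If there are $N_k>0$ of them, $\langle k_{nn}\rangle_k$ is the mean, over their $kN_k$ link ends, of the degree at the other end. Put
$$a=m+\delta,\quad \alpha=\frac am,\quad \beta=\frac1{1+\alpha},\quad \tau=2+\alpha,\quad j=k-m,\quad w=k+\delta,$$
$$\mu=(1+\alpha)N\,\frac{\Gamma(w)\Gamma(a+\alpha+1)}{\Gamma(a)\Gamma(w+\alpha+2)}\asymp \frac N{k^{\tau}},\qquad \omega=\frac a{w(w+1)}\asymp\frac1{k^2}.$$
The mean of $N_k$ is about $\mu$, and the largest degree is of order $N^\beta$. Throughout, $N\to\infty$ and $m\le k=k(N)=o(N^\beta)$.

Below, $\gamma_r$ is a standard gamma variable of shape $r$, $\Psi=\Gamma'/\Gamma$, and $H_n$ is the harmonic number. The $L^2$ norm is $\|\cdot\|$, convergence in law is $\Rightarrow$, and $O_P,o_P$ are orders in probability. Constants $c,C>0$ do not depend on $N$, $k$ or the node.

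***Degree Correlation***: The limiting joint degree distribution of linked nodes is known [7,8]. For $\tau\le3$, Barrat and Pastor-Satorras [9] predicted at large $k$
$$\langle k_{nn}\rangle_k\propto (N^\beta/k)^{3-\tau}\quad(\tau<3),\qquad \langle k_{nn}\rangle_k\simeq\frac m2\ln N\quad(\tau=3),\tag{1}$$
with an additive correction $a\ln k$ in the first case. Krot and Ostroumova Prokhorenkova [10] stated refinements of Eq. (1) as hypotheses. For $\tau>3$ they computed the mean rigorously, in a range requiring $k^{\tau+1}\ln N=o(\sqrt N)$, and left concentration open. Hui and Wang [11], also for $\tau>3$, proved the growth $a\ln k$ in probability when $N\to\infty$ is taken before $k\to\infty$. In the configuration model and related static models, stable limits and a size-dependent crossover are known [12,13].

Our limit laws involve three families of variables.

1. The scaled degrees $\eta_u=\lim_N d_u/N^\beta$ of the oldest nodes (cf. Ref. [14]). Given these, let $P_u$ be independent Poisson variables of means $b\eta_u$. For $\tau\le3$ define
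$$\Xi=\begin{cases}\sum_u\eta_u^2,&\tau<3,\\ \lim_L\big[\sum_{u\le L}\eta_u^2-m(m+1)\ln L\big],&\tau=3,\end{cases}\qquad \Delta_b=\sum_u\eta_u\Big(\frac{P_u}b-\eta_u\Big),$$
and $\Delta_\infty=0$. We show below that these exist and that $\Xi$ is not constant. For BA trees, the related sum of squared degrees was studied in Ref. [15].

2. The stable variables given by $Ee^{-t\Lambda_\alpha}=e^{-\Gamma(1-\alpha)t^\alpha}$ for $\alpha<1$, and by the Landau law $Ee^{i\theta\Lambda_1}=e^{-\pi|\theta|/2-i\theta\ln|\theta|}$.

3. A single-node variable $X$. Let $Z=\gamma_{a+1}U^{-1/\alpha}$, with $U$ independent and uniform on $(0,1)$. Put $\phi(z)=e^{i\theta z}-1-i\theta z$ and
$$\xi(g)=g^{-ia\theta}\exp\int_g^\infty E\phi(\gamma_a/t)\,dt,\qquad \chi(g)=Ee^{i\theta Z/g}.$$
As a function of $\theta$, $\xi(g)$ is an infinitely divisible characteristic function. Define $X$ by $Ee^{i\theta X}=E[\xi(g)\chi(g)^m]$ with $g=\gamma_{a+\alpha+1}$.

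**Theorem.** *Condition on $N_k>0$. In cases (a)–(c) this event has probability tending to one.*

*(a) Let $\tau\le3$ and $\omega N^\beta\to b\in(0,\infty]$, so that $k=O(N^{\beta/2})$. Then*
$$\frac{k\mu}{\omega N^{2\beta}}\langle k_{nn}\rangle_k\Rightarrow\Xi+\Delta_b\qquad(\tau<3),$$
$$\frac{k}{m(k+2)}\langle k_{nn}\rangle_k-\frac12\ln N\Rightarrow\frac{\Xi+\Delta_b-2m}{2m(m+1)}\qquad(\tau=3).$$
*For $b=\infty$ the convergence is in probability.*

*(b) Let $\tau\le3$ and $N^{\beta/2}\ll k\ll N^{1/\tau}$. Then*
$$\frac{\langle k_{nn}\rangle_k-a\ln k}{m(m\mu)^{1/\alpha-1}}\Rightarrow\Lambda_\alpha\qquad(\tau<3),$$
$$\frac1m\langle k_{nn}\rangle_k-\ln(mk\mu)\Rightarrow\Lambda_1+\frac m{m+1}-H_{m+1}\qquad(\tau=3).$$

*(c) Let $\tau>3$ and $k\ll N^{1/\tau}$. Then*
$$\langle k_{nn}\rangle_k=y_k+\frac{m(a+1)(w+\alpha+1)}{(m+1)(\alpha-1)k}-\delta+o_P(1),$$
*where $y_k=\frac{a(w+\alpha+1)}k[\Psi(w+\alpha+1)-\Psi(a+\alpha+1)]=a\ln k+O(1)$.*

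*(d) Let $\tau>2$ and $\mu\to\mu_0\in[0,\infty)$. Then*
$$\langle k_{nn}\rangle_k+\delta-a\ln k\Rightarrow (X_1+\dots+X_{\mathcal N})/\mathcal N .$$
*The $X_i$ are independent copies of $X$, and $\mathcal N$ is an independent Poisson$(\mu_0)$ variable conditioned to be positive. For $\mu_0=0$, $\mathcal N=1$.*

Every admissible sequence $k(N)$ has a subsequence in one of these cases. The typical values for $\tau\le3$ are therefore as follows.

| Degrees | $2<\tau<3$ | BA model, up to $O_P(1)$ |
|---|---|---|
| $k\lesssim N^{\beta/2}$ | order $(N^\beta/k)^{3-\tau}$ | $\frac m2(1+\frac2k)\ln N$ |
| $N^{\beta/2}\ll k\ll N^{1/\tau}$ | $a\ln k$ + order $(N/k^\tau)^{(3-\tau)/(\tau-2)}$ | $m\ln(N/k^2)$ |
| $N^{1/\tau}\lesssim k\ll N^\beta$ | $a\ln k+O_P(1)$ | $m\ln k$ |

In the BA model the two crossovers are at $N^{1/4}$ and $N^{1/3}$, and both regions of Ref. [6] lie in the first row. Case (a) gives the dependence on $k$ and $N$ proposed in Ref. [10]. Case (d) shows that the range in (c) is optimal.

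The first crossover has a simple origin. An old node $u$ receives about $\omega N^\beta\eta_u$ links from D-$k$ nodes. Once this number falls below one, the largest hubs are missing from the measured average, although they still contribute to its ensemble mean.

***Age and Degree***: We use the Pólya urn representation of Berger, Borgs, Chayes and Saberi [16], read from the youngest node to the oldest. Let $\sigma_v=(m+a)v+\delta$, the total weight when node $v\ge1$ has joined. Take independent $\psi_v\sim\mathrm{Beta}(a,\sigma_v-a)$ and $\psi_0=1$.

Visit $v=N,\dots,0$. A link is *open at $v$* if its sender is younger than $v$ and it has no target yet. Each of the $R_v$ open links ends at $v$ independently with probability $\psi_v$.

Let $T_v=w_0+\dots+w_v$, which equals $\sigma_v+R_v$ for $v\ge1$. The joint density of the link targets and the $\psi$'s is proportional to
$$\prod_{v=1}^N\psi_v^{w_v-1}(1-\psi_v)^{T_{v-1}-1}.\tag{2}$$
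Integrating out the $\psi$'s gives a constant times $\prod_v\Gamma(w_v)$. The growth rule gives the same, so the representation is exact for all $\delta>-m$. One sequence $\psi$ serves for all $N$.

Let $\mathcal G_v$ record the links that end at nodes $>v$. It determines $R_v$ and the degrees of those nodes, and is independent of $\psi_0,\dots,\psi_v$. Set
$$x_v=(v/N)^\beta,\quad t_v=(m+a)v/x_v,\quad p_v=\sigma_v/T_v,\quad s=Nk^{-1/\beta},\quad g_v=kx_v=(v/s)^\beta .$$
Then $s\asymp k\mu\to\infty$ and $dv=(1+\alpha)Nx^\alpha dx$. With $\Pi_{u,v}=\prod_{u<i\le v}(1-\psi_i)$, the beta moments give, for $u\ge1$ and each fixed integer $r\ge1$,
$$E\psi_u^r\le Cu^{-r},\qquad E\Pi_{u,v}^r=(u/v)^{r(1-\beta)}(1+O(1/u)).\tag{3}$$

We compare $h_v(l)=P(d_v=l\mid\mathcal G_v)$ with a negative binomial law $\pi_l$, using an envelope $e_l$:
$$\pi_l(x)=\frac{\Gamma(l+\delta)}{\Gamma(a)(l-m)!}x^a(1-x)^{l-m},\qquad e_l(x)=\frac{(lx)^a}{l(1+lx)^{q}},\qquad q=a+2\alpha+5 .$$
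Direct calculation gives $\int_0^1\pi_k=\omega$, $\int_0^N\pi_k(x_v)\,dv=\mu$ and $\sum_l(l+\delta)\pi_l(x)=a/x$. It also gives $\pi_l+|x\pi_l'|\le Ce_l$ and
$$\sum_l l^re_l(x)\le Cx^{-r}\ \ (0\le r\le4),\qquad \sum_{v\ge1}e_k(x_v)g_v^r\le C\mu\ \ (-1-\alpha\le r\le1).\tag{4}$$

**Lemma 1.** *There is a constant $v_0$ such that, for $v_0\le v\le N$,*
$$\|p_v/x_v-1\|+\|x_v/p_v-1\|\le \frac C{\sqrt v},\qquad \|h_v(l)-\pi_l(x_v)\|\le \frac{Ce_l(x_v)}{\sqrt v}.$$
*For $l>m$ we also have $\|h_v(l)/R_v\|\le Ce_l(x_v)/t_v$, with $0/0=0$.*

*Proof.* Drop the index $v$. During growth, the weight of $\{0,\dots,v\}$ rises by one with probability equal to its share of the total weight. Hence, for $r>-\sigma$,
$$E\frac{\Gamma(T+r)}{\Gamma(T)}=\frac{\Gamma(\sigma+r)}{\Gamma(\sigma)}\prod_{t=v}^{N-1}\prod_{i=0}^{m-1}\Big(1+\frac r{\sigma_t+i}\Big).$$
For $v_0$ large this gives $E(x/p)^r=1+O(1/v)$ whenever $|r|\le2q+2$. So $\vartheta=\max(p/x,x/p)$ satisfies $\|\vartheta^{q+1}-1\|\le Cv^{-1/2}$, which proves the first bound.

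Given $\mathcal G_v$, the variable $d_v-m$ is beta-binomial. For $l-m\le R$,
$$h(l)=\frac{\Gamma(l+\delta)}{\Gamma(a)(l-m)!}\cdot\frac{\Gamma(\sigma)\Gamma(T-a)}{\Gamma(\sigma-a)\Gamma(T)}\cdot\prod_{i=1}^{l-m}\Big(1-\frac{\sigma-a-1}{T-a-i}\Big).$$
The middle factor is $p^a(1+O(1/v))$, and each factor of the last product lies in $[0,1-p/2]$. Thus $h(l)\le Cl^{-1}(lp)^ae^{-lp/2}$. The factor $i=1$ is at most $2R/T$, so $h(l)/R\le Ce_l(p)/T$. Since $e_l(p)\le\vartheta^qe_l(x)$, the last claim follows.

If $l+\delta\le T/2$, the formula with positive parts of the factors holds also for $l-m>R$. Each factor then differs from $1-p$ by at most $Cp(1+lp)/v$, and telescoping gives $|h(l)-\pi_l(p)|\le Ce_l(p)/v$. If $l+\delta>T/2$, then $lp\ge cv$, and both terms obey this bound separately. Finally, integrating $|y\pi_l'(y)|\le Ce_l(y)$ gives $|\pi_l(p)-\pi_l(x)|\le Ce_l(x)(\vartheta^q-1)$. ∎

For a fixed $v<v_0$ we use an induction like that in Ref. [17]. Let $r(i)$ be the probability that $v$ has degree $m+i$, divided by $\Gamma(a+i)/i!$. A link added at total weight $W$ replaces $r(i)$ by
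$$\Big(1-\frac{a+i}W\Big)r(i)+\frac iWr(i-1).$$
Once the other nodes weigh at least 1, every reachable $i$ has $a+i\le W$, so $\max r$ shrinks by at least the factor $1-a/W$. Therefore $P(d_v=k)\le Ck^{a-1}N^{-a\beta}=o(\min(1,\mu))$.

We may thus count only the D-$k$ nodes with $v\ge v_0$. Let $I_v$ be their indicators and $\bar N=\sum_{v\ge v_0}h_v(k)$. Lemma 1, Eq. (4) and orthogonality of the martingale differences $I_v-h_v(k)$ give
$$\|\bar N-\mu\|\le C\mu/\sqrt s,\qquad \|N_k-\bar N\|^2\le E\bar N.\tag{5}$$
So $P(N_k>0)\ge c\min(1,\mu)$. If $\mu\to\infty$, then $N_k=\mu+O_P(\sqrt\mu)$ (cf. Ref. [18] for BA trees). If $\mu\to0$, then $EN_k\sim\mu$ and $EN_k(N_k-1)=o(\mu)$.

***Open Links***: For a complex function $f$, let $F_u$ be the sum of $f(\text{degree of the sender})$ over the links open at $u$. Put $\bar f=\sum_lf(l)\pi_l$, $\hat f=\sum_l|f(l)|e_l$ and $J(x)=\int_x^1\bar f$.

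**Lemma 2.** *If $f(l)=O(l^2)$ and $u\ge v_0$, then, with $C$ independent of $f$,*
$$\Big\|\frac{F_u}{t_u}-J(x_u)\Big\|^2\le\frac C{t_u}\Big[\Big(\int_{x_u}^1\frac{\hat f(y)}{\sqrt y}dy\Big)^2+\int_{x_u}^1\widehat{f^2}\Big]+C\sum_{v>u}\frac{|J(x_v)|^2}{v^2}.$$

*Proof.* Let $D_v=F_v/t_v-J(x_v)$, so that $D_N=0$. In passing from $v$ to $v-1$, $F$ loses the links that end at $v$ and gains $mf(d_v)$. Hence
$$E[F_{v-1}\mid\mathcal G_v]=(1-a/\sigma_v)F_v+m\sum_lf(l)h_v(l).$$
We have $(1-a/\sigma_v)t_v/t_{v-1}=1+O(v^{-2})$ and $m/t_{v-1}=(x_v-x_{v-1})(1+O(1/v))$. By Lemma 1, the conditional mean of $D_{v-1}-D_v$ has norm at most
$$Cv^{-2}\|F_v\|/t_v+Cv^{-1/2}\int_{x_{v-1}}^{x_v}\hat f .$$
The remainder is a martingale difference of variance at most
$$Ct_v^{-2}\big[\widehat{f^2}(x_v)+EF_v^{(2)}/v+\|F_v\|^2/v^2\big],$$
where $F^{(2)}$ is the sum built from $|f|^2$. A node's degree is independent of the targets of its own links, so Eq. (3) gives $EF^{(2)}_v\le Ct_v\int_{x_v}^1\widehat{f^2}$.

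Now sum over $v>u$, using $\|F_v\|/t_v\le|J(x_v)|+\|D_v\|$ and $v\ge ct_uy$ for $y\le x_v$. This bounds $\|D_u\|^2$ by the stated right side plus $C\sum_{v>u}\|D_v\|^2/v^2$. The stated right side is nonincreasing in $u$, so the discrete Gronwall inequality removes the extra term. ∎

We need three cases. First, let $K_u$ count the open links sent by D-$k$ nodes. Put $\Omega(x)=\int_x^1\pi_k$ and $n_u=\omega t_u\asymp\mu g_u^\alpha$. Since $\int_{x_u}^1e_k\le C\omega(1+g_u)^{-2\alpha}$,
$$\|K_u-t_u\Omega(x_u)\|\le \frac{Cn_u(n_u^{-1/2}+u^{-1/2})}{(1+g_u)^{\alpha}},\qquad EK_u\le \frac{Cn_u}{(1+g_u)^{2\alpha}}.\tag{6}$$

Second, if $|f(l)|\le Cl^2$, Eq. (4) gives
$$|J(x_u)|\le C/x_u,\qquad \|F_u/t_u-J(x_u)\|\le C/(x_u\sqrt u).\tag{7}$$

Third, take $f(l)=l+\delta-\lambda(x_u)$, where $\lambda(x)=a\ln(1/x)/(1-x)=a\ln(1/x)+O(1)$. Then $J(x_u)=0$, and $|J(x_v)|=|\int_{x_u}^{x_v}\bar f|\le C(1+\ln(v/u))$ for $v>u$. Let $A_u$ and $B_u$ be the sums of the senders' weights and squared weights over the open links. Lemma 2 and Eq. (7) yield
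$$\|A_u-\lambda(x_u)R_u\|\le Ct_u/\sqrt u,\qquad \|B_u\|\le Ct_u/x_u.\tag{8}$$

***Younger Neighbors***: Let $Y_v$ be the total weight of the younger neighbors of $v$. Let $M_u$ be the number of links that $u$ receives from D-$k$ nodes. Then
$$kN_k(\langle k_{nn}\rangle_k+\delta)=\sum_vI_vY_v+S,\qquad S=\sum_uM_uw_u .$$
In this part and the next, $\mu\to\infty$.

Given $\mathcal G_v$ and $d_v=k$, the links received by $v$ form a uniform $j$-subset of the open links. So $Y_v$ has conditional mean $jA_v/R_v$ and variance at most $jB_v/R_v$, both zero if $j=0$. Orthogonality, the Cauchy-Schwarz inequality, Lemma 1 and Eqs. (4) and (8) give
$$\Big\|\sum_vI_v\Big(Y_v-\frac{jA_v}{R_v}\Big)\Big\|^2\le Ck\sum_v\frac{e_k(x_v)}{x_v}\le Ck^2\mu,$$
$$E\sum_vI_v\Big|\frac{jA_v}{R_v}-j\lambda(x_v)\Big|\le Ck\sum_v\frac{e_k(x_v)}{\sqrt v}\le Ck\sqrt\mu .$$

The function $y(x)=j\lambda(x)-ky_k$ is bounded by $Ck(1+|\ln kx|)$, and a beta integral gives $\int_0^1x^\alpha\pi_ky\,dx=0$. (This integral also appears in Ref. [11].) The total variation of $\pi_ky$ is bounded, so $\sum_v\pi_k(x_v)y(x_v)=O(1)$. The argument for Eq. (5) now gives $\sum_vI_vy(x_v)=O_P(k\sqrt\mu)$. Altogether, for every $\tau>2$,
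$$\langle k_{nn}\rangle_k+\delta=y_k+\frac S{kN_k}+O_P(\mu^{-1/2}).\tag{9}$$

***Older Neighbors***: Let $L=\lceil k\mu^\kappa\rceil$, where $\kappa>0$ is fixed and $\kappa<a\beta(1-\kappa)$. Then $g_L\asymp\mu^{-\beta(1-\kappa)}$, and $x_L$, $1/L$ and $1/n_L$ are all $O(\mu^{-c})$. The expected number of D-$k$ nodes $v\le L$ is at most $CLg_L^a/k\to0$, so we may assume there are none. By Lemma 1 and Eq. (6),
$$K_L=n_L(1+O_P(\mu^{-c})),\qquad p_L=x_L(1+O_P(\mu^{-c})).\tag{10}$$
Split $S=S'+S''$ into the terms $u>L$ and $u\le L$.

For $S'$, the beta moments give
$$E[M_uw_u\mid\mathcal G_u]=\frac{a(a+1)K_u}{(\sigma_u+1)p_u},\qquad E[M_u^2w_u^2\mid\mathcal G_u]\le\frac C{p_u^2}\Big(\frac{K_u}u+\frac{K_u^2}{u^2}\Big).$$
Put $c_u=n_ux_u^{-1}(1+g_u)^{-\alpha}\asymp sg_u^{\alpha-1}(1+g_u)^{-\alpha}$. Both $\max_{u\ge L}c_u$ and $\sum_{u>L}c_u/u$ are $O(\mathcal I)$, where $\mathcal I$ equals $s$, $s\ln\mu$ or $n_L/x_L$ according as $\alpha>1$, $\alpha=1$ or $\alpha<1$.

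By Eq. (6) and Lemma 1, the conditional mean differs from $a(a+1)\Omega(x_u)/x_u^2$ by at most $C\mu^{-c}c_u/u$ in $L^1$. Next, $T_u/ET_u$ is a positive martingale as $u$ decreases, so $\max_{u\ge L}x_u/p_u=O_P(1)$. Equation (6) then bounds the sum of the conditional variances by $O_P(\mu^{-2c}\sum_uc_u^2/u)$. Stopping the martingale when this sum exceeds a large multiple of its bound, and applying Chebyshev's inequality, we get
$$S'=a(a+1)(1+\alpha)N\int_{x_L}^1\Omega(x)x^{\alpha-2}dx+O_P(\mu^{-c}\mathcal I).\tag{11}$$

For $S''$ we prove a lemma valid for any $L\to\infty$. Put $\rho_u=\psi_u\Pi_{u,L}$ and $z_u=\sigma_L\rho_u$. Select $n\ge1$ links open at $L$ by a rule depending only on $\mathcal G_L$. Given $\mathcal G_L$ and $\psi$, their targets are independent with law $\rho$. Let $S''$ be the sum of the weights of these targets, and $V$ the sum of their $z$-values.

**Lemma 3.** *(i) $\sqrt{p_LS''/n}=\sqrt{V/n}+O_P(\sqrt{p_L})$, also under any conditioning on the network.*

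*(ii) Suppose $n=o(L^{1-\beta})$, and either $\alpha\le1$ or $n$ is fixed. Then, locally uniformly in $\theta$,*
$$E[e^{i\theta V/n^{1/\alpha}}\mid\mathcal G_L]-\big(Ee^{i\theta Z/n^{1/\alpha}}\big)^n\to0 .$$

*Proof.* (i) By Eq. (2), given the network, $\rho$ is Dirichlet with parameters $w_0,\dots,w_L$. Thus $T_L\rho_u$ has conditional mean $w_u$ and variance at most $w_u$. The conditional mean of $|V/p_L-S''|$ is therefore at most $\sqrt{nS''}$, which gives (i).

(ii) Let $G(z)=z(e^{i\theta z/n^{1/\alpha}}-1)$. Given $\psi$, the characteristic function is $\varphi^n$, where $\varphi=1+\sigma_L^{-1}\sum_uG(z_u)$. It suffices to show that $n(\varphi-Ee^{i\theta Z/n^{1/\alpha}})\to0$ in probability.

Multiply each $\psi_u$, $u\ge1$, by an independent gamma variable of shape $\sigma_u$. The products $\gamma^{(u)}$ are independent copies of $\gamma_a$. For $t\in[u,u+1)$ let $z'_t=\gamma^{(u)}(L/t)^\beta$. By Eq. (3), $\|z_u-z_t'\|\le C(L/u)^\beta u^{-1/2}$.

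Put $u_*=Ln^{-1/(1-\beta)}\to\infty$ and $r=u/u_*$. We have $|G(z)|\le2z$ and $|G'(z)|\le Cz/n^{1/\alpha}$. Replacing $\sum_uG(z_u)$ by $\int_1^LG(z_t')dt$ therefore changes $n\varphi$, in $L^1$, by at most
$$Cu_*^{\beta-1}+\frac C{u_*}\sum_{u=1}^L\min\big(r^{-\beta},\,u_*^{-1/2}r^{-2\beta-1/2}\big).$$
After the replacement, the variance of $n\varphi$ is at most $Cu_*^{-2}\sum_{u=1}^L\min(r^{-2\beta},r^{-4\beta})$. Both bounds tend to zero, because either $\beta\ge1/2$ or $r$ is bounded. Finally,
$$\frac1{(m+a)L}\int_0^LEG\big(\gamma_a(L/t)^\beta\big)dt=Ee^{i\theta Z/n^{1/\alpha}}-1 .$$
The range $t<1$, and the replacement of $\sigma_L$ by $(m+a)L$, change $n\varphi$ by $O(u_*^{\beta-1}+n/L)\to0$. ∎

We now describe the hubs. By Eq. (3) and martingale convergence, $\Theta_u=\lim_L(L/u)^{1-\beta}\Pi_{u,L}$ exists, has bounded moments, and satisfies $\|\Theta_u-1\|\le Cu^{-1/2}$. The event $\Theta_u>0$ does not depend on $u$, so it has probability one. The Dirichlet property with $L=N$ identifies
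$$\eta_u=(m+a)u^{1-\beta}\psi_u\Theta_u\quad(u\ge1),\qquad \eta_0=(m+a)(1-\psi_1)\Theta_1 .$$

In particular $E\eta_u^r\le Cu^{-r\beta}$. So $\sum\eta_u^2<\infty$ for $\tau<3$. For $\tau\le3$ we have $\sum\eta_u^3<\infty$, which makes $\Delta_b$ converge.

For $\tau=3$, the series $\sum u\psi_u^2(\Theta_u^2-1)$ converges absolutely. The independent terms $4m^2u\psi_u^2$ have means $m(m+1)/u+O(u^{-2})$ and variances $O(u^{-2})$, so $\Xi$ exists here too. In both cases $\Xi$ is not constant, because $\psi_1$ enters it only through $(m+a)^2\Theta_1^2[\psi_1^2+(1-\psi_1)^2]$.

Return to $L=\lceil k\mu^\kappa\rceil$ and select the $n=K_L$ links sent by D-$k$ nodes. Then $n\rho_u=b_L\eta_u$, where
$$b_L=\frac n{(m+a)L^{1-\beta}\Theta_L}=\omega N^\beta(1+o_P(1)).$$
It follows that
$$\frac{(m+a)V}{nL^{2\beta-1}}=\big(1+O_P(L^{-1/2})\big)\Big[\sum_{u\le L}\eta_u^2+\sum_{u\le L}\eta_u\Big(\frac{M_u}{b_L}-\eta_u\Big)\Big].\tag{12}$$
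Given $\mathcal G_L$ and $\psi$, the $M_u$ are multinomial. The terms $u\ge u_1$ of the last sum have conditional mean zero and total variance at most $\sum_{u\ge u_1}\eta_u^3/b_L$. In case (a) that sum therefore tends to $\Delta_b$, jointly with the $\eta_u$. For finite $b$ this uses the Poisson limit of finitely many multinomial counts. In case (b) we have $n=o_P(L^{1-\beta})$, and Lemma 3(ii) applies.

*Proof of (a) and (b) for $\tau<3$.* Equation (11) gives $S'=O_P(n_L/x_L)$. The scale of $V/n$ diverges in both cases. So $S'$ is negligible and, by Lemma 3(i), $S$ may be replaced by $V/x_L$.

In case (a), Eq. (12) gives $S/(\omega N^{2\beta})\Rightarrow\Xi+\Delta_b$, in probability if $b=\infty$. The factor $\omega N^{2\beta}/(k\mu)\asymp(N^\beta/k)^{1-\alpha}$ dominates $y_k$, so Eq. (9) proves the claim.

In case (b), $P(Z>z)\sim z^{-\alpha}E\gamma_{a+1}^\alpha$. Lemma 3(ii) and the stable limit theorem [19] give $V/(nE\gamma_{a+1}^\alpha)^{1/\alpha}\Rightarrow\Lambda_\alpha$. Since $n_Lx_L^{-\alpha}E\gamma_{a+1}^\alpha\sim m\mu k^\alpha$, we get $S/[k(m\mu)^{1/\alpha}]\Rightarrow\Lambda_\alpha$. Equation (9) again proves the claim. ∎

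*Proof of (a) and (b) for $\tau=3$.* The integral in Eq. (11) is
$$\int_{x_L}^1\pi_k(x)\ln\frac x{x_L}dx=\omega\Big[\frac12\ln\frac NL+H_m-H_{k+1}+o(1)\Big].$$
Also $n_L/x_L=2m\omega N$ and
$$\frac{2m(m+1)\omega N}{k\mu}=\frac{m(k+2)}k,\qquad y_k=\frac{m(k+2)}k(H_{k+1}-H_{m+1}).$$

In case (a), Eq. (12) gives $2mV/n-m(m+1)\ln L\Rightarrow\Xi+\Delta_b$, in probability if $b=\infty$. In case (b) we use
$$Ee^{it/U}=1-\frac\pi2|t|+it\big(1+\Psi(1)-\ln|t|\big)+O(t^2)$$
and $E[\gamma_{m+1}\ln\gamma_{m+1}]=(m+1)\Psi(m+2)$. With Lemma 3(ii) these give
$$\frac V{(m+1)n}-\ln[(m+1)n]\Rightarrow\Lambda_1+1-H_{m+1}.$$

In both cases $V/n$ and $S/(k\mu)$ are $O_P(\ln\mu)$, so relative errors $O_P(\mu^{-c})$ are harmless. Equations (9)–(11) and Lemma 3(i) combine to
$$\langle k_{nn}\rangle_k=\frac{m(k+2)}k\Big[\frac{V/n-1}{m+1}+\frac12\ln\frac NL\Big]+o_P(1).$$
Substituting the two limits proves both claims. In (b) we use $(m+1)n_L\sqrt{N/L}\sim mk\mu$ and $\ln N=o(k)$. ∎

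*Proof of (c).* Now $\beta<1/2$, so Eq. (3) gives $E[V/n]=\sigma_LE\sum_u\rho_u^2\le C$. Hence $S''=O_P(n_L/x_L)=O_P(sg_L^{\alpha-1})=o_P(s)$. Extending the integral in Eq. (11) to zero costs the same order. Moreover,
$$(1+\alpha)N\int_0^1\Omega(x)x^{\alpha-2}dx=\frac{(1+\alpha)N}{\alpha-1}\int_0^1\pi_k(x)x^{\alpha-1}dx=\frac{\mu(w+\alpha+1)}{(\alpha-1)(a+\alpha)}.$$
Since $a/(a+\alpha)=m/(m+1)$, Eq. (9) gives (c). ∎

***Rare Degrees***: It remains to prove (d), where $k\to\infty$ and $\mu$ is bounded. Fix $\varepsilon>0$ and consider the window $\varepsilon\le g_v\le1/\varepsilon$. By Eq. (4), the expected number of D-$k$ nodes outside it is at most $C\varepsilon\mu$. Uniformly inside it,
$$\|h_v(k)/\pi_k(x_v)-1\|\to0,\qquad \pi_k(x_v)\sim\mu\,\nu\big((g_{v-1},g_v]\big),\tag{13}$$
where $\nu$ is the law of $\gamma_{a+\alpha+1}$. The estimates below are also uniform in the window.

We first show that
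$$E\big[e^{i\theta(Y_v/k-a\ln k)}\mid\mathcal G_v,\ d_v=k\big]=\xi(g_v)+o_P(1).\tag{14}$$
Here $R_v=t_v(1+o_P(1))$ and $t_v\asymp sk$. By Eq. (8), $B_v/R_v=O_P(k)$, and $\bar w=A_v/R_v$ satisfies $j\bar w/k=a\ln(k/g_v)+o_P(1)$.

Give an open link $e$ with sender weight $w_e$ the value $\zeta_e=(w_e-\bar w)/k$. These values sum to zero. Following Hájek [20], order the links at random and compare the first $j$ with the first $j'$, where $j'$ is an independent Binomial$(R_v,j/R_v)$ variable. The two sums of values differ in conditional mean square by at most $\sqrt k\,B_v/(R_vk^2)=o_P(1)$.

In the second sum the links are selected independently, so its characteristic function is
$$\prod_e\Big[1+\frac j{R_v}(e^{i\theta\zeta_e}-1)\Big]=\exp\Big[\frac j{R_v}\sum_e\phi(\zeta_e)\Big]+O_P(1/s).$$
Replacing $\zeta_e$ by $w_e/k$ changes the exponent by $O(\bar w^2/k)=o_P(1)$. Let $f(l)=\phi((l+\delta)/k)$. By Eq. (7) applied to $k^2f$, the exponent is $\int_{g_v}^k\bar f(t/k)dt+o_P(1)$. The integrand is bounded by $C/t^2$ and tends to $E\phi(\gamma_a/t)$. This proves Eq. (14).

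*The case $\mu_0=0$.* Let $X_v$ be the mean weight of the neighbors of $v$, minus $a\ln k$. Apply Lemma 3 with $L=v-1$ to the $m$ links sent by $v$. If $d_v=k$ and $p_v\sim x_v$, then $kp_{v-1}\sim g_v$. Given $\mathcal G_{v-1}$, the older neighbors therefore contribute the factor $\chi(g_v)^m+o(1)$ to the characteristic function of $X_v$.

Sum over the window using Eqs. (13) and (14), and let $\varepsilon\to0$. This gives
$$E\sum_vI_ve^{i\theta X_v}=\mu\big(Ee^{i\theta X}+o(1)\big).$$
Since $EN_k\sim\mu$ and $EN_k(N_k-1)=o(\mu)$, the claim follows.

*The case $\mu_0>0$.* Now $k\asymp s$, and $\|K_u\|=O(1)$ in the window. For real $\theta'$ put $Q=e^{i\theta'}\xi\chi^m-1$ and
$$\Phi_u=\chi(g_u)^{K_u}\exp\Big\{i\sum_{v>u}\Big[I_v\Big(\theta'+\frac{\theta Y_v}k-\theta a\ln k\Big)+\frac{\theta M_vw_v}k\Big]+\mu_0\int_0^{g_u}Q\,d\nu\Big\}.$$
Note that $|\Phi_u|\le1$ and $K_{u-1}=K_u-M_u+mI_u$.

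By Eq. (3) and Lemma 1, the events $M_u\ge2$ and $I_uM_u\ge1$ have probability $O(s^{-2})$. Up to errors that are $o(1/s)$ in $L^1$, two events remain at step $u$.

- Node $u$ has degree $k$. By Eqs. (13) and (14), the resulting mean change is $\Phi_uQ(g_u)\mu_0\nu((g_{u-1},g_u])$. It is cancelled by the change in the upper limit of the integral.

- One of the $K_u$ links ends at $u$, with probability $(1-\beta)K_u/u$. Given that a specified link does so, $\psi_u$ is $\mathrm{Beta}(a+1,\sigma_u-a)$, and $w_u/k$ is asymptotically $\gamma_{a+1}/g_u$. One factor $\chi$ is thus replaced, on average, by $\chi_0(g_u)=Ee^{i\theta\gamma_{a+1}/g_u}$. This is cancelled by the change from $\chi(g_u)$ to $\chi(g_{u-1})$, because $\chi(g)=\alpha g^{-\alpha}\int_0^gt^{\alpha-1}\chi_0(t)dt$ implies
$$\frac d{du}\chi(g_u)=\frac{1-\beta}u\big[\chi_0(g_u)-\chi(g_u)\big].$$

Hence $E\Phi_{u-1}-E\Phi_u=o(1/s)$, and $E\Phi$ changes by $o(1)$ across the window. At its old end, $EK_u\le C\varepsilon^\alpha$ by Eq. (6). Comparing the two ends and letting $\varepsilon\to0$ gives
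$$E\exp\Big(i\theta'N_k+i\theta\sum_vI_vX_v\Big)\to\exp\big[\mu_0(e^{i\theta'}Ee^{i\theta X}-1)\big].$$
The limit describes a Poisson number of independent copies of $X$. Conditioning on $N_k>0$ completes the proof of the theorem. ∎

In summary, the average neighbor degree has two parts. The younger neighbors contribute $a\ln k$ up to a bounded term. The older neighbors contribute a sample mean with tail index $\tau-2$, whose size for $\tau\le3$ depends on whether the sample reaches the largest hubs. For this reason Eq. (1) describes one network only up to the scale $N^{\beta/2}$. When $\tau<3$, it overestimates the typical value by a power of $N$ at $k=N^\rho$ for every $\rho\in(\beta/2,\beta)$.

A change of slope in a measured curve can therefore arise from linear preferential attachment alone. Our theorem concerns exact degrees in one network, and does not cover degrees pooled into bins or $k$ of order $N^\beta$. Those cases, and models with fitness or aging, are left for further study.
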